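\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sas}{\mathcal{S}\alpha\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ce}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\eps}{\epsilon}
\newcommand{\vep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\begin{document}
\begin{frontmatter}

\title{Linear Multifractional Stable Motion: exact Haar rates and an optimal series representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the $\sas$ field, $1<\al<2$, which generates Linear Multifractional Stable Motion, restricted to $[0,1]\times[a,b]$. We find the exact almost sure rates of uniform convergence of Hamonier's Haar expansions of its two parts. For the high frequency part the rate is $2^{-J(a-1/\al)}$, with no logarithmic factor and with an explicit random constant. For the low frequency part it is given by an integral test. We then show that no orthonormal expansion of $X$ is rate optimal. By recombining the Haar coefficients, we construct a series whose remainder after $n$ terms is almost surely
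$\mathcal O\big(n^{-(a-1/\al+1/2)}(\log n)^{(\al-1)/2}\big)$.
No approximation of rank $n$ which is linear in the noise improves this order, not even by a logarithmic factor.
\end{abstract}

\begin{keyword}
Approximation of processes \sep Linear Fractional and Multifractional Stable Motions \sep Haar system \sep Rate optimal series.
\MSC[2010] 60G22 \sep 60G52 \sep 41A25 \sep 41A46
\end{keyword}

\end{frontmatter}

\section{Introduction and main results}

Linear Fractional Stable Motion (LFSM) is a standard heavy-tailed counterpart of Fractional Brownian Motion (FBM), see \cite{ST}. By letting its Hurst parameter vary with time, Stoev and Taqqu \cite{StT} obtained Linear Multifractional Stable Motion (LMSM), a model for signals with bursts and changing roughness. Such processes are commonly studied through series of deterministic functions with random coefficients. For FBM the best rate of these series is known: K\"uhn and Linde \cite{KL} showed that the least mean uniform error with $n$ terms is of order $n^{-H}\sqrt{\log n}$. This order is reached by wavelet series \cite{AT} and, for the Riemann--Liouville process with $H<1$, by the Haar series \cite{AL}. We solve the corresponding problem for the field which generates LMSM.

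The following notation is used throughout.
\begin{enumerate}
\item We fix $\al\in(1,2)$ and a two-sided c\`adl\`ag $\sas$ L\'evy process $Z$, with $Z(0)=0$ and $\E\exp(i\int f\,dZ)=\exp(-\int|f|^\al)$. Its L\'evy measure $\nu$ is a multiple of $|x|^{-1-\al}dx$.
\item We fix $1/\al<a\le b<1$. For $v\in[a,b]$ we write
$$\ka=a-1/\al,\qquad \de=v-1/\al,\qquad \bar\ka=b-1/\al,$$
so that $0<\ka\le\de\le\bar\ka<1/2$.
\item $\ce$ is the space of continuous functions on $[0,1]\times[a,b]$, with supremum norm $\|\cdot\|$. The $\ell^p$ norm of a vector is $|\cdot|_p$. The letter $c$ denotes positive constants which depend only on $\al,a,b$ and may change from line to line.
\end{enumerate}
The generating field is
$$X(u,v)=\int_\R K_{u,v}\,dZ,\qquad K_{u,v}(s)=(u-s)_+^{\de}-(-s)_+^{\de}.$$
Its high and low frequency parts $X_1$ and $X_2$ are the integrals of $K_{u,v}$ over $[0,1]$ and $(-\infty,0)$. We work with their continuous modifications. For a continuous function $H:[0,1]\to[a,b]$, the LMSM is $Y(t)=X(t,H(t))$. The case $a=b$ is that of LFSM.

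Let us recall the representation of Hamonier \cite{Ham}. Put $h=\one_{[0,1/2)}-\one_{[1/2,1)}$ and
$$\theta(x,v)=\int_\R(x-s)_+^{\de}h(s)\,ds,\qquad \zeta_{j,k}=2^{j/\al}\int_\R h(2^js-k)\,dZ(s).$$
Expanding $K_{u,v}$ in the Haar system leads to the partial sums
\begin{align}
X_1^J(u,v)&=\frac{u^{1+\de}}{1+\de}Z(1)+\sum_{j=0}^{J-1}2^{-jv}\sum_{k=0}^{2^j-1}\zeta_{j,k}\,\theta(2^ju-k,v),\label{X1J}\\
X_2^J(u,v)&=\sum_{|j|<J}2^{-jv}\sum_{k=1}^{2^{J-|j|}}\zeta_{j,-k}\big(\theta(2^ju+k,v)-\theta(k,v)\big),\label{X2J}
\end{align}
each of which has about $2^J$ terms. The main theorems of \cite{Ham} state that, almost surely, for every $\eta>0$,
$$\|X_1-X_1^J\|=\mathcal O\big(2^{-J\ka}J^{2/\al+\eta}\big),\qquad \|X_2-X_2^J\|=\mathcal O\big(2^{-J(1-b)}J^{1/\al+\eta}\big).$$
Ayache and Hamonier \cite[Remark 2.1]{AH20} later lowered the exponent $2/\al+\eta$ to $1/\al+\eta$. To our knowledge these are the best available estimates. They leave two questions open.
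\begin{itemize}
\item Are the powers of $J$ needed? For the related question of the modulus of continuity, logarithms were removed in \cite{AH17}.
\item Can another series do better? With $n$ terms the bounds above are roughly $n^{-\ka}$ and $n^{-(1-b)}$, and both exponents can be arbitrarily small.
\end{itemize}

Our first two theorems answer the first question. Let $\Delta_1,\Delta_2,\dots$ be the jumps of $Z$ on $[0,1]$, in decreasing order of modulus, and let $\tau_1,\tau_2,\dots$ be their times. We write $\{x\}$ for the fractional part of $x$ and set, for $y\in[0,1]$,
$$G_\de(x,y)=(x-y)_+^\de-\int_0^1(x-z)_+^\de\,dz,\qquad \gamma_\de(y)=\sup_{x\in\R}|G_\de(x,y)|.$$

\begin{thm}\label{T1}
Almost surely, as $J\to\infty$,
\begin{equation}\label{eT1}
2^{J\ka}\|X_1-X_1^J\|=\max_{i\ge1}|\Delta_i|\,\gamma_\ka(\{2^J\tau_i\})+o(1).
\end{equation}
The limit points of this sequence fill the interval $[\,|\Delta_1|\min\gamma_\ka,\ |\Delta_1|/(1+\ka)]$, and $\min\gamma_\ka>0$.
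\end{thm}

\begin{thm}\label{T2}
For every sequence $(\varphi_J)$ of positive numbers, almost surely,
$$\limsup_{J\to\infty}\frac{2^{J(1-b)}\|X_2-X_2^J\|}{\varphi_J}=
\begin{cases}0&\text{if }\sum_J\varphi_J^{-\al}<\infty,\\ \infty&\text{if }\sum_J\varphi_J^{-\al}=\infty.\end{cases}$$
\end{thm}

The next two theorems, which are our main results, answer the second question. Put
$$\rho_n=n^{-(\ka+1/2)}\log^{(\al-1)/2}(1+n).$$

\begin{thm}\label{T3}
There are explicit deterministic functions $f_i\in\ce$, and $\sas$ variables $\xi_i$ which are finite linear combinations of $Z(1)$ and the $\zeta_{j,k}$, such that
$$\E\sup_{n\ge1}\ \rho_n^{-1}\Big\|X-\sum_{i=1}^n\xi_if_i\Big\|<\infty .$$
In particular $X=\sum_i\xi_if_i$ in $\ce$, and the remainder is $\mathcal O(\rho_n)$ almost surely and in mean.
\end{thm}

\begin{thm}\label{T4}
For each $n$, let $f_1,\dots,f_n\in\ce$ be deterministic and let $\xi_1,\dots,\xi_n$ be random variables. All of them may depend on $n$. Put $\mathcal E_n=\|X-\sum_{i\le n}\xi_if_i\|$, and let $\eps\in(0,1)$.
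\begin{itemize}
\item[(i)] If $\xi_i=\int g_i\,dZ$ with deterministic $g_i\in L^\al(\R)$, then
$$\limsup_{n\to\infty}\PR(\mathcal E_n\le\eps\rho_n)\le c\sqrt\eps .$$
\item[(ii)] If, moreover, the $g_i$ are orthonormal in $L^2(\R)$ and $f_i(u,v)=\int K_{u,v}g_i$, then $\PR(\mathcal E_n\le\eps n^{-\ka})\le c\eps$.
\item[(iii)] For arbitrary $\xi_i$, one has $\PR(\mathcal E_n\le\eps n^{-(\ka+1/2)})\le c\eps$.
\end{itemize}
The three orders are attained: for suitable admissible choices, $\mathcal E_n$ is almost surely $\mathcal O(\rho_n)$, $\mathcal O(n^{-\ka})$ and $\mathcal O(n^{-(\ka+1/2)})$, respectively. In (ii) a reordering of the Haar basis is such a choice.
\end{thm}

By Fatou's lemma, the remainder of a series with coefficients as in (i) is almost surely not $o(\rho_n)$. So Theorem~\ref{T3} is optimal, and it gains almost a factor $n^{-1/2}$ over every orthonormal expansion. Formally putting $\al=2$ in $\rho_n$ gives the rate of \cite{KL}.

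For an LMSM with $\min H=a$, substituting $v=H(t)$ in Theorem~\ref{T3} gives a series for $Y$ with remainder $\mathcal O(\rho_n)$. The exponent $\ka+1/2$ is optimal for every continuous $H$ (Proposition~\ref{PY}). We prove that the logarithm is optimal for the field and for LFSM, but not for a general $Y$. Note also that our rates count terms, not arithmetic operations, and that the $f_i$ are not allowed to depend on the path. For the adaptive problem, see \cite{FUW}.

Several of our tools are borrowed. The Abel transforms come from \cite{Ham}. Limits governed by jumps and by the fractional parts of their rescaled times appear in \cite{BLP} for power variations. The gain of $n^{-1/2}$ is the phenomenon discovered by Kashin \cite{Kas} for widths of Sobolev classes. The matrices built from polynomials over finite fields are those of the literature on widths and compressed sensing, see \cite{Hol,DeV}. The conditional use of Sudakov's inequality follows Marcus and Pisier \cite{MP}. The exponent $(\al-1)/2$ arises from a further step: we cut $[0,1]$ into about $(\log n)^{\al-1}$ pieces and treat each piece separately.

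Sections \ref{S1} to \ref{S4} contain the proofs of Theorems \ref{T1} to \ref{T4}, in this order.

\section{Proof of Theorem~\ref{T1}}\label{S1}

Let $\Theta(x,v)=\theta(x,v)-\theta(x-1,v)$. The functions $\theta$ and $\Theta$ are continuously differentiable in $x$ and vanish for $x\le0$. By Taylor's formula (see \cite[Propositions 2.2 and 3.4]{Ham}), for $x\ge0$, $v\in[a,b]$ and $p\in\{0,1\}$,
\begin{equation}\label{loc}
|\partial_x^p\theta(x,v)|\le c(1+x)^{\de-1-p},\qquad |\partial_x^p\Theta(x,v)|\le c(1+x)^{\de-2-p}.
\end{equation}
For $j\ge0$ and a function $z$ on $[0,1]$, define the vectors of $\R^{2^j}$
\begin{align*}
\vartheta_j(u,v)&=\big(\theta(2^ju-k,v)\big)_{0\le k<2^j},\\
\vep_j[z]&=\Big(2z\big(\tfrac{k+1/2}{2^j}\big)-z\big(\tfrac{k}{2^j}\big)-z\big(\tfrac{k+1}{2^j}\big)\Big)_{0\le k<2^j}.
\end{align*}
Put $L_j[z]=2^{-j\de}\langle\vartheta_j,\vep_j[z]\rangle\in\ce$ and $R_J[z]=\sum_{j\ge J}L_j[z]$. Almost surely $Z$ has no jump at a dyadic time. Hence $L_j[Z]$ is the level $j$ of (\ref{X1J}), and $X_1-X_1^J=R_J[Z]$.

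Let $V_j[z]$ be the sum of the squared increments of $z$ over the dyadic intervals of length $2^{-j}$. Since $\bar\ka<1/2$, (\ref{loc}) gives $|\vartheta_j(u,v)|_2\le c$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\|L_j[z]\|\le c\,2^{-j\ka}|\vep_j[z]|_2\le c\,2^{-j\ka}\,V_{j+1}[z]^{1/2}.
\end{equation}
The same bound holds for the sum of any subset of the terms of $L_j[z]$.

\begin{lemma}\label{Lqv}
Let $Z^\eps=Z-\sum_{|\Delta_i|>\eps}\Delta_i\one_{[\tau_i,1]}$. Almost surely,
$$\sup_jV_j[Z]<\infty\qquad\text{and}\qquad\lim_{\eps\to0}\limsup_{j\to\infty}V_j[Z^\eps]=0.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lqv}]
Fix $p\in(\al,2)$. Let $w$ be the supremum, over all partitions of $[0,1]$, of the sum of the $p$-th powers of the absolute increments of $Z$. It is almost surely finite \cite{BG}, and $V_j[Z]\le w^{2/p}$.

The function $Z^\eps$ is c\`adl\`ag with jumps bounded by $\eps$. So its largest absolute increment at level $j$ has upper limit at most $\eps$. Its increments equal those of $Z$, except on the boundedly many intervals containing a removed jump, where they tend to $0$. Hence $\limsup_jV_j[Z^\eps]\le\eps^{2-p}w$.
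\end{proof}

\begin{lemma}\label{Ljump}
(i) If $\tau\in(0,1)$ is not dyadic, then
$$R_J[\one_{[\tau,1]}](u,v)=2^{-J\de}G_\de\big(2^Ju-\lfloor2^J\tau\rfloor,\{2^J\tau\}\big).$$
(ii) One has $|G_\de(x,y)|\le c(1+|x|)^{-1/2}$. The map $(\de,y)\mapsto\gamma_\de(y)$ is continuous and positive, and $\max_y\gamma_\de(y)=1/(1+\de)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Ljump}]
(i) The coordinates of $\vep_j[\one_{[\tau,1]}]$ are $h(2^j\tau-k)$, and
$$2^{-j\de}\theta(2^ju-k,v)=2^j\int K_{u,v}(s)h(2^js-k)\,ds.$$
So $L_j[\one_{[\tau,1]}](u,v)$ is the difference of the means of $K_{u,v}$ over the dyadic intervals of lengths $2^{-j-1}$ and $2^{-j}$ containing $\tau$. The sum over $j\ge J$ telescopes to $K_{u,v}(\tau)$ minus the mean at level $J$. This is the stated formula.

(ii) One has $|G_\de(x,y)|\le\int_0^1|y-z|^\de dz\le1/(1+\de)$, with equality at $x=y=1$. Moreover $G_\de(x,y)=0$ for $x\le0$, and $|G_\de(x,y)|\le(x-1)^{\de-1}$ for $x\ge2$. This gives the decay. Since $G$ is jointly continuous, so is $\gamma$. Finally, $G_\de(y,y)\neq0$ for $y>0$, and $G_\de(1,0)\ne0$.
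\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $\eps\in(0,|\Delta_1|)$ and write
$$R_J[Z]=R_J[Z^\eps]+\sum_{|\Delta_i|>\eps}\Delta_iR_J[\one_{[\tau_i,1]}].$$
By (\ref{CS}) and Lemma~\ref{Lqv}, $\limsup_J2^{J\ka}\|R_J[Z^\eps]\|$ tends to $0$ with $\eps$.

The remaining sum is finite, and the $\tau_i$ are distinct points of $(0,1)$. By Lemma~\ref{Ljump}, $2^{J\ka}R_J[\one_{[\tau_i,1]}]$ tends to $0$ uniformly for $u$ outside any neighbourhood of $\tau_i$. So the norm of this sum, multiplied by $2^{J\ka}$, equals
$$\max_{|\Delta_i|>\eps}|\Delta_i|\sup_{\de\in[\ka,\bar\ka]}2^{-J(\de-\ka)}\gamma_\de(\{2^J\tau_i\})+o(1).$$
By uniform continuity, the supremum over $\de$ is $\gamma_\ka(\{2^J\tau_i\})+o(1)$. Including the other indices changes the maximum by at most $\eps$. Letting $\eps\to0$ gives (\ref{eT1}).

The maximum in (\ref{eT1}) always lies in the announced interval. The $\tau_i$ are independent and uniform, so their binary digits are independent and fair. Hence, almost surely, for every $m$ the sequence of vectors $(\{2^J\tau_i\})_{i\le m}$ is dense in $[0,1]^m$. Given $y\in[0,1]$, there is thus a subsequence along which $\{2^J\tau_i\}\to y$ for every $i$. Along it the maximum tends to $|\Delta_1|\gamma_\ka(y)$.
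\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S2}

Put $\beta=1-b$, so that $0<\beta<1/2<a$. For $j\in\Z$ and $m\ge0$, the \emph{packet} $(j,m)$ is the set of the terms
$$2^{-jv}\zeta_{j,-k}\,\omega_{j,k}(u,v),\qquad \omega_{j,k}(u,v)=\theta(2^ju+k,v)-\theta(k,v),$$
indexed by the integers $k\in(2^{m-1},2^m]$. Let $U_{j,m}$ be the largest norm in $\ce$ of a sum of consecutive terms of this packet. We use the norm
$$\|\xi\|_*=\sup_{\PR(A)>0}\PR(A)^{1/\al-1}\,\E(|\xi|\one_A).$$
It dominates $\E|\xi|$. Because $\al>1$, it is equivalent to $\sup_{y>0}y\,\PR(|\xi|>y)^{1/\al}$.

\begin{lemma}\label{Lpack}
For all $j\in\Z$ and $m\ge0$, one has $\|U_{j,m}\|_*\le c\,2^{-m-\beta|j-m|}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lpack}]
By (\ref{loc}) and the mean value theorem,
$$|\omega_{j,k}|\le ck^{\de-1}\min(1,2^j/k),\qquad|\omega_{j,k}-\omega_{j,k-1}|\le ck^{\de-2}\min(1,2^j/k).$$
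Let $S$ be the largest modulus of a sum of consecutive $\zeta_{j,-k}$ in the packet. These variables are independent and $\sas$ with scale $1$, so L\'evy's maximal inequality gives $\|S\|_*\le c2^{m/\al}$. An Abel transform yields
\begin{align*}
U_{j,m}&\le cS\max_{v\in[a,b]}2^{-jv}2^{m(\de-1)}\min(1,2^{j-m})\\
&=cS\,2^{-m/\al}\,2^{-m}\max_{v\in[a,b]}2^{-(j-m)v}\min(1,2^{j-m}).
\end{align*}
The last maximum is at most $2^{-\beta|j-m|}$.
\end{proof}

In particular, the series of the packets converges absolutely in $\ce$, almost surely. Its sum is $X_2$, because the sums (\ref{X2J}) consist of whole packets and exhaust them.

For the lower bounds we need the LePage representation \cite[Sections 3.10--3.11]{ST}. Let $r:\R\to\R^N$ have coordinates in $L^\al(\R)$, and let $p$ be a probability density such that $r=0$ on $\{p=0\}$. Then
\begin{equation}\label{LeP}
\int r\,dZ\overset{(d)}{=}c_\al\sum_{i\ge1}\Gamma_i^{-1/\al}\mathcal N_i\,p(s_i)^{-1/\al}r(s_i).
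\end{equation}
Here $c_\al>0$ depends only on $\al$, the $\Gamma_i$ are the arrival times of a unit Poisson process, the $\mathcal N_i$ are independent standard Gaussian variables, and the $s_i$ are independent with density $p$. The three sequences are independent.

\begin{lemma}\label{Lsb}
Let $|\cdot|$ be any norm on $\R^N$, and suppose $\sigma=(\int|r|^\al)^{1/\al}>0$. Then $\PR(|\int r\,dZ|\le y)\le cy/\sigma$ for all $y>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lsb}]
Take $p=|r|^\al/\sigma^\al$ in (\ref{LeP}), and condition on everything except $\mathcal N_1$. This variable multiplies a vector of norm $c_\al\sigma\Gamma_1^{-1/\al}$. So the event confines $\mathcal N_1$ to an interval of length at most $2y\Gamma_1^{1/\al}/(c_\al\sigma)$. It remains to take expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Every packet omitted from $X_2^J$ satisfies $m+|j|\ge J$. Also,
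$$m+\beta|j-m|\ge(1-2\beta)m+\beta(m+|j|).$$
By Lemma~\ref{Lpack},
$$\big\|\,\|X_2-X_2^J\|\,\big\|_*\le c\sum_{l\ge J}2^{-\beta l}\sum_{m\ge0}2^{-(1-2\beta)m}\le c\,2^{-\beta J}.$$
Thus $\PR(2^{\beta J}\|X_2-X_2^J\|>\eps\varphi_J)\le c(\eps\varphi_J)^{-\al}$. The Borel--Cantelli lemma settles the convergent case.

Now suppose $\sum\varphi_J^{-\al}=\infty$, and write $2^{\beta J}(X_2-X_2^J)(1,b)=\int r_J\,dZ$. The Haar functions used in (\ref{X2J}) are supported in $[-2^J,0]$. So for $s\in[-2^{J+1},-2^J)$,
$$r_J(s)=2^{\beta J}\big((1-s)^{\bar\ka}-(-s)^{\bar\ka}\big)\ge c\,2^{-J/\al}.$$
These intervals are disjoint, hence $\int\max_{J\le N}|r_J/\varphi_J|^\al\ge c\sum_{J\le N}\varphi_J^{-\al}$. Apply Lemma~\ref{Lsb} with the maximum norm and let $N\to\infty$. This gives $\sup_J|\int r_J\,dZ|/\varphi_J=\infty$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S3}

\subsection{Study of one level of the high frequency part}

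For $M\ge1$ and $n\ge0$ put
$$e(M,n)=(n+1)^{-1/2}\log\Big(2+\frac M{n+1}\Big),$$
which decreases with $n$. We first write the identity matrix as a sum of rank one matrices in such a way that every remainder has small entries.

\begin{lemma}\label{Lmat}
Let $M=2^m$, $m\ge0$. There are $M\times M$ matrices $B_1,\dots,B_T$ of rank at most one, with $M\le T\le9M$ and $\sum_tB_t=\mathrm{Id}$, such that for $0\le n\le T$ all the entries of $E_n=\mathrm{Id}-\sum_{t\le n}B_t$ have modulus at most $c\,e(M,n)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lmat}]
For $i\ge1$, choose $M$ distinct polynomials $P_1,\dots,P_M$ of degree at most $m/i$ over the field $\mathbb F$ with $2^i$ elements. This is possible since $2^{i(\lfloor m/i\rfloor+1)}\ge M$. For $x,y\in\mathbb F$, let $w_{x,y}\in\R^M$ be the indicator vector of $\{l:P_l(x)=y\}$. Set
$$C_{i,x}=\sum_{y\in\mathbb F}w_{x,y}w_{x,y}^{\top},\qquad A_i=2^{-i}\sum_{x\in\mathbb F}C_{i,x}.$$
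The $(l,l')$ entry of $C_{i,x}$ is $1$ if $P_l(x)=P_{l'}(x)$, and $0$ otherwise. Two of the polynomials agree at no more than $m/i$ points. So $A_i$ has unit diagonal, and its other entries lie in $[0,2^{-i}m/i]$.

Let $i_0=\max(1,\lceil m/2\rceil)$. We list the $B_t$ in three phases.

First come the four terms of $A_1$. During this phase the entries of $E_n$ are bounded by $1$.

Next, for $i=1,\dots,i_0-1$, we pass from $A_i$ to $A_{i+1}$ in $2^i$ rounds. In each round we subtract, one at a time, the terms of one matrix $2^{-i}C_{i,x}$, and then add, one at a time, those of two matrices $2^{-i-1}C_{i+1,x'}$. Each $x$ and each $x'$ is used once. The passage takes $5\cdot4^i$ terms, so by induction $A_i$ is reached after at most $2\cdot4^i$ terms. During the passage the diagonal of the partial sum stays in $[1-2^{-i},1]$, and its other entries stay between $0$ and those of $A_i+A_{i+1}$. So the entries of $E_n$ are bounded by $2^{-i}(1+2m/i)$. Since $n+1\le9\cdot4^i$ and $2i<m$,
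$$2^{-i}\le3(n+1)^{-1/2},\qquad \frac mi\le2+(m-2i)\le2+\log_2\frac{9M}{n+1}.$$
This gives the required bound.

Finally, we add the $M$ columns of $\mathrm{Id}-A_{i_0}$ one at a time. The entries of $E_n$ are then at most $2^{-i_0}m/i_0\le2M^{-1/2}$, and $n\le T\le2\cdot4^{i_0}+M\le9M$.
\end{proof}

To use this lemma we need vectors which are bounded in $\ell^1$. The vector $\vartheta_j$ is not, so we change basis. Let $Q_j$ be the largest power of $2$ not exceeding $(j+1)^{\al-1}$, and let $M_j=2^j/Q_j$. Cut $\{0,\dots,2^j-1\}$ into $Q_j$ consecutive \emph{blocks} of size $M_j$, numbered $q=0,\dots,Q_j-1$. Let $W_j$ be the orthogonal matrix which acts on each block as the discrete Haar transform. Its rows in a block are the constant vector $M_j^{-1/2}$ and, for every dyadic subinterval of size $2^i\ge2$, the vector equal to $2^{-i/2}$ on the first half and to $-2^{-i/2}$ on the second.

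\begin{lemma}\label{Ll1}
For all $j\ge0$ and $(u,v)$, one has $|W_j\vartheta_j(u,v)|_1\le c$. Moreover $|W_jx|_1\le c$ for every coordinate vector $x$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Ll1}]
Let $I$ be an interval of integers inside one block. At each scale at most two nonconstant rows are not orthogonal to $\one_I$. So
$$|W_j\one_I|_1\le|I|M_j^{-1/2}+2\sum_{i\ge1}2^{-i/2}\min(2^i,|I|)\le c|I|^{1/2}.$$
This proves the second claim. A general interval consists of at most two such pieces and of whole blocks, each of which contributes $M_j^{1/2}$. Hence
\begin{equation}\label{int}
|W_j\one_I|_1\le c|I|^{1/2}+|I|M_j^{-1/2}.
\end{equation}

We may assume $x=2^ju>0$. With $k_0=\lceil x\rceil-1$, an Abel transform gives
$$\vartheta_j(u,v)=\theta(x,v)\one_{[0,k_0]}-\sum_{l=0}^{k_0-1}\Theta(x-l,v)\one_{[l+1,k_0]}.$$
The intervals have at most $1+x$ and $x-l$ elements, respectively. By (\ref{loc}) and (\ref{int}),
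$$|W_j\vartheta_j(u,v)|_1\le c\sum_{l\ge1}l^{\bar\ka-3/2}+c\,2^{j\bar\ka}M_j^{-1/2}.$$
This is bounded, because $\bar\ka<1/2$ and $M_j\ge2^j/(j+1)$.
\end{proof}

The next lemma is the reason for the choice of $Q_j$.

\begin{lemma}\label{Lprob}
For each $j\ge0$, let $\mathcal F_j$ be a set of at most $10\cdot4^j$ step functions bounded by $1$, each of which vanishes outside one of the intervals $[q/Q_j,(q+1)/Q_j)$, $0\le q<Q_j$. Then
$$\E\sup_{j\ge0}\max_{f\in\mathcal F_j}\Big|\int f\,dZ\Big|<\infty.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lprob}]
Put $\lambda=j+1$, so that $\lambda^{\al-1}/2\le Q_j\le\lambda^{\al-1}$. We split the L\'evy--It\^o decomposition of $Z$ according to whether the modulus of a jump lies in $(1,\infty)$, $(1/\lambda,1]$ or $(0,1/\lambda]$. By symmetry there is no drift.

The large jumps contribute at most $\sum_{|\Delta_i|>1}|\Delta_i|$. This variable does not depend on $j$, and it is integrable since $\al>1$.

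The intermediate jumps are absent when $j=0$. Otherwise they contribute at most $\max_qS_{j,q}$, where $S_{j,q}$ is the sum of their moduli in the $q$-th interval. Take $t=(\al-1)\log\lambda$. Since $e^{tx}-1\le tx+x^2e^t$ for $x\in[0,1]$,
$$\log\E e^{tS_{j,q}}=\frac1{Q_j}\int_{1/\lambda<|x|\le1}(e^{t|x|}-1)\,\nu(dx)\le\frac{c(t\lambda^{\al-1}+e^t)}{Q_j}\le c_1(t+1).$$
Therefore
\begin{equation}\label{mid}
\PR\big(\max_qS_{j,q}>y\big)\le e^{c_1}\lambda^{-(\al-1)(y-c_1-1)}.
\end{equation}

Let $\xi_f$ be the contribution of the small jumps to $\int f\,dZ$. Since $e^x-1-x\le x^2$ for $|x|\le1$,
$$\log\E e^{\pm\lambda\xi_f}\le\frac{\lambda^2}{Q_j}\int_{|x|\le1/\lambda}x^2\,\nu(dx)\le\frac{c\lambda^\al}{Q_j}\le c_2\lambda.$$
Therefore
\begin{equation}\label{small}
\PR\big(\max_{f\in\mathcal F_j}|\xi_f|>y\big)\le20\cdot4^je^{-\lambda(y-c_2)}.
\end{equation}
For large $y$, the sums of (\ref{mid}) over $j\ge1$ and of (\ref{small}) over $j\ge0$ are finite and decay exponentially in $y$. The lemma follows.
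\end{proof}

Let $\vartheta_{j,q}$ and $\eta_{j,q}$ be the restrictions of $W_j\vartheta_j$ and $W_j\vep_j[Z]$ to the block $q$. Let $B_{j,t}$ ($1\le t\le T_j$) and $E_{j,n}$ be given by Lemma~\ref{Lmat} for $M=M_j$. Since $W_j$ is orthogonal,
\begin{equation}\label{new}
L_j[Z]=\sum_{q=0}^{Q_j-1}\sum_{t=1}^{T_j}2^{-j\de}\big\langle\vartheta_{j,q}(u,v),B_{j,t}\eta_{j,q}\big\rangle .
\end{equation}
If $B_{j,t}=xy^\top$, the term $(j,q,t)$ is the product of the deterministic function $2^{-j\de}\langle\vartheta_{j,q},x\rangle\in\ce$ and the variable $\langle y,\eta_{j,q}\rangle$. The latter is a finite linear combination of the $\zeta_{j,k}$.

\begin{Prop}\label{Plevel}
There is an integrable random variable $C_1$ with the following property, for all $j,n\ge0$. If one removes from (\ref{new}), in each block $q$, the terms $t\le n_q$, where $n\le n_q\le T_j$, then the remaining sum has norm at most $C_12^{-j\ka}e(M_j,n)$.
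\end{Prop}

\begin{proof}[Proof of Proposition~\ref{Plevel}]
One has $\vep_j[Z]=\int\mathbf h_j\,dZ$, where $\mathbf h_j(s)=(h(2^js-k))_{0\le k<2^j}$ is, up to sign, a coordinate vector for each $s\in[0,1)$. By Lemma~\ref{Ll1}, $|W_j\mathbf h_j(s)|_1\le c$. The restriction of $W_j\mathbf h_j(s)$ to the block $q$ vanishes unless $s\in[q/Q_j,(q+1)/Q_j)$.

By Lemma~\ref{Lmat}, each coordinate of $E_{j,n'}\eta_{j,q}$ therefore has the form $c\,e(M_j,n')\int f\,dZ$, where $f$ is a step function bounded by $1$ and supported in that interval. At level $j$ there are at most $Q_j(T_j+1)M_j\le10\cdot4^j$ such functions. Lemma~\ref{Lprob} gives an integrable $C$ such that
$$|E_{j,n'}\eta_{j,q}|_\infty\le C\,e(M_j,n')\qquad\text{for all }j,q,n'.$$
The remaining sum is $2^{-j\de}\sum_q\langle\vartheta_{j,q},E_{j,n_q}\eta_{j,q}\rangle$, and $\sum_q|\vartheta_{j,q}|_1\le c$ by Lemma~\ref{Ll1}.
\end{proof}

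\subsection{Study of the whole series}

We attach a \emph{priority} to every term, as follows.
\begin{itemize}
\item The term $u^{1+\de}Z(1)/(1+\de)$ has priority $0$.
\item The term $(j,q,t)$ of (\ref{new}) has priority $j+(1+\ka)^{-1}\log_2(t/T_j)$.
\item The low frequency terms in the packet $(j,m)$ have priority $\pi(j,m)=m+\beta|j-m|/2$.
\end{itemize}

\begin{lemma}\label{Llow}
For each integer $J\ge0$, at most $c2^J$ low frequency terms have priority at most $J$. There is an integrable random variable $C_2$ such that, for all $J\ge0$,
$$\sum_{\pi(j,m)>J}U_{j,m}\le C_2\,2^{-J(\ka+1/2)}.$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Llow}]
Index the packets by $m$ and $i=j-m$. The number of terms is at most
$$\sum_{i\in\Z}\ \sum_{0\le m\le J-\beta|i|/2}2^m\le2\sum_{i\in\Z}2^{J-\beta|i|/2}\le c2^J.$$
By Lemma~\ref{Lpack},
$$\E\sum_{\pi(j,m)>J}U_{j,m}\le c\sum_{i\in\Z}2^{-\beta|i|}\,2^{-J+\beta|i|/2}\le c2^{-J}.$$
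As $\ka<1/2$, one can take $C_2=\sum_J2^{J(\ka+1/2)}\sum_{\pi(j,m)>J}U_{j,m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The terms $(j,q,t)$ of priority at most $J$ are all those with $j\le J$ and, for $j=J+m$ with $m\ge1$, those with $t\le T_j2^{-(1+\ka)m}$. Their number is at most
$$\sum_{j\le J}9\cdot2^j+\sum_{m\ge1}9\cdot2^{J-\ka m}\le c2^J.$$
With Lemma~\ref{Llow}, at most $c_02^J$ terms in all have priority at most $J$. So we can list all the terms as $\xi_1f_1,\xi_2f_2,\dots$ in nondecreasing order of priority, each packet being listed by increasing $k$.

Let $c_02^J\le n<c_02^{J+1}$. The first $n$ terms include all those of priority at most $J$. The low frequency part of the remainder is therefore at most $C_22^{-J(\ka+1/2)}$.

The levels $j\le J$ of the high frequency part are complete. In each block of level $j=J+m$, an initial segment of at least $n_j=\lfloor M_j2^{-(1+\ka)m}\rfloor$ terms has been used. One has
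$$e(M_j,n_j)\le c\,m\,2^{(1+\ka)m/2}M_j^{-1/2}\le c\,m\,2^{-J/2+\ka m/2}(J+m+1)^{(\al-1)/2}.$$
By Proposition~\ref{Plevel}, the high frequency part of the remainder is at most
$$cC_12^{-J(\ka+1/2)}\sum_{m\ge1}m\,2^{-\ka m/2}(J+m+1)^{(\al-1)/2}\le cC_12^{-J(\ka+1/2)}(J+1)^{(\al-1)/2}.$$
Hence $\|X-\sum_{i\le n}\xi_if_i\|\le c(C_1+C_2)\rho_n$ for all $n\ge c_0$. The finitely many other remainders are integrable, since each $\xi_i$ is.
\end{proof}

\section{Proof of Theorem~\ref{T4}}\label{S4}

\subsection{Study of coefficients which are linear in the noise}

\begin{lemma}\label{Lsud}
Let $N\ge16$, $\ell=(\log N)^{(\al-1)/2}$, and let $S\subset[0,1]$ be a Borel set. Consider between $N/8$ and $N$ functions $r_k\in L^\al(\R)$ such that $|r_k|\le\ell$ on $S$ and $\|r_k-r_l\|_{L^2(S)}\ge1/16$ for $k\ne l$. Then, for all $y>0$,
$$\PR\Big(\max_k\Big|\int r_k\,dZ\Big|\le y\ell\Big)\le c\sqrt y+\frac c{\log N}.$$
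\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Lsud}]
We start with a fact on a nonzero centered Gaussian vector $\Xi$. Let $\mu=\E|\Xi|_\infty$, and let $s^2$ be the largest variance of a coordinate. Then
\begin{equation}\label{gauss}
\PR(|\Xi|_\infty\le t\mu)\le\sqrt{2t}\qquad(t>0).
\end{equation}
Indeed, we may assume $t\le1/2$. The probability is at most $t\mu/s$, by looking at one coordinate. It is at most $2s/\mu$, since $\mathrm{Var}\,|\Xi|_\infty\le s^2$ by the Gaussian Poincar\'e inequality. Now take the geometric mean of the two bounds.

Use (\ref{LeP}) with a positive density $p$ equal to $1/2$ on $[0,1]$. Given $(\Gamma_i,s_i)_i$, the right-hand side is a centered Gaussian vector $\Xi$. For every $m$, the conditional variance of $\Xi_k-\Xi_l$ is at least
$$c\,\Gamma_m^{-2/\al}\sum_{i=1}^m(r_k-r_l)^2(s_i)\one_S(s_i).$$
The summands are independent, lie in $[0,4\ell^2]$, and have mean at least $2^{-9}$. By Chernoff's bound, their sum is less than $2^{-10}m$ with probability at most $\exp(-2^{-14}m/\ell^2)$.

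Choose $m=\lceil3\cdot2^{14}(\log N)^\al\rceil$, so that this probability is at most $N^{-3}$. Also $\PR(\Gamma_m>2m)\le1/m$. Outside an event of probability at most $1/N+1/m$, the mutual conditional $L^2$ distances of the $\Xi_k$ are thus at least
$$c\,m^{1/2-1/\al}\ge c(\log N)^{\al/2-1}.$$
Sudakov's inequality \cite[Theorem 3.18]{LT} states that $N'$ jointly Gaussian centered variables at mutual distance at least $d$ have expected maximum at least $cd\sqrt{\log N'}$. So the conditional mean of $|\Xi|_\infty$ is at least $c(\log N)^{\al/2-1/2}=c\ell$. We conclude by (\ref{gauss}).
\end{proof}

\begin{proof}[Proof of the lower bounds (i) and (ii) of Theorem~\ref{T4}]
For $f\in\ce$ and $0\le k<N$ put
$$\Lambda_kf=N^\ka\Big(f\big(\tfrac{k+1}N,a\big)-2f\big(\tfrac{k+1/2}N,a\big)+f\big(\tfrac kN,a\big)\Big).$$
Then $\Lambda_kX=\int\Phi_k\,dZ$, where $\Phi_k(s)=\chi(k+1-Ns)$ and
$$\chi(y)=y_+^\ka-2(y-\tfrac12)_+^\ka+(y-1)_+^\ka=\partial_x\theta(y,a).$$
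By (\ref{loc}), there is $A\ge1$, independent of $N$, such that $\sum_k|\Phi_k|\le A$ and $\int|\Phi_k|\le A/N$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{bessel}
\sum_k\langle\Phi_k,g\rangle^2\le\frac{A^2}N\|g\|_{L^2}^2\qquad(g\in L^2(\R)).
\end{equation}
Let $D_k=[(k+\frac12)/N,(k+\frac34)/N]$ and $D=\bigcup_kD_k$, so that $|D|=1/4$. Observe that
\begin{equation}\label{tri}
\Phi_k\ge\tfrac12\ \text{ on }D_k,\qquad \Phi_l=0\ \text{ on }D_k\ \text{ for }l<k.
\end{equation}
Take $N=\lceil2^{13}A^2\rceil n$, and set $\psi_k=\sum_i(\Lambda_kf_i)g_i$, $r_k=\Phi_k-\psi_k$ and $F=\max_k|r_k|$. Then
\begin{equation}\label{red}
\max_k\Big|\int r_k\,dZ\Big|\le4N^\ka\mathcal E_n .
\end{equation}

In case (ii), $\psi_k$ is the orthogonal projection of $\Phi_k$ onto the span of the $g_i$. So $\sum_k\|\psi_k\|_{L^2}^2\le A^2n/N$ by (\ref{bessel}). With (\ref{tri}),
$$\|F\|_{L^\al}\ge\int_DF\ge\frac18-\frac A2\sqrt{\frac nN}\ge\frac1{16}.$$
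Lemma~\ref{Lsb} and (\ref{red}) give (ii).

We turn to (i). Let $\ell=(\log N)^{(\al-1)/2}$ and $S=\{s\in D:\sqrt NF(s)\le\ell\}$. By (\ref{red}), the event $\{\mathcal E_n\le\eps\rho_n\}$ implies
\begin{equation}\label{ev}
\max_k\Big|\int\sqrt N\,r_k\,dZ\Big|\le c\eps\ell .
\end{equation}
If $|S|\le1/8$, then $\|\sqrt NF\|_{L^\al}\ge\ell/8$. By Lemma~\ref{Lsb}, (\ref{ev}) has probability at most $c\eps$.

Suppose $|S|>1/8$, and let $\mathcal K=\{k:|S\cap D_k|\ge1/(16N)\}$. Since $1/8\le|\mathcal K|/(4N)+1/16$, one has $|\mathcal K|\ge N/4$. Let $x_k=\sqrt N\Phi_k|_S$. By (\ref{tri}), $\|x_k-x_l\|_{L^2(S)}\ge1/8$ for distinct $k,l\in\mathcal K$.

The functions $\psi_k|_S$ are bounded, and they span a subspace of $L^2(S)$ of dimension at most $n$. Let $\Pi$ be the orthogonal projection onto it. By (\ref{bessel}), $\sum_k\|\Pi x_k\|_{L^2(S)}^2\le A^2n$. So at most $2^{10}A^2n\le N/8$ indices satisfy $\|\Pi x_k\|_{L^2(S)}>1/32$. Remove them from $\mathcal K$. At least $N/8$ indices remain, and for any two of them
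$$\|\sqrt N(r_k-r_l)\|_{L^2(S)}\ge\|(\mathrm{Id}-\Pi)(x_k-x_l)\|_{L^2(S)}\ge\frac18-\frac2{32}=\frac1{16}.$$
By Lemma~\ref{Lsud}, (\ref{ev}) has probability at most $c\sqrt\eps+c/\log N$. This proves (i).
\end{proof}

\subsection{Study of arbitrary coefficients}

\begin{Prop}\label{PY}
Let $H:[0,1]\to[a,b]$ be continuous, let $I\subset[0,1]$ be a compact interval of positive length, and put $\ka_I=\max_IH-1/\al$. There is a constant $c_I$ such that, for all $n\ge1$, all $\eps>0$ and every subspace $V$ of $C(I)$ of dimension at most $n$,
$$\PR\Big(\inf_{f\in V}\sup_{t\in I}|Y(t)-f(t)|\le\eps\,n^{-(\ka_I+1/2)}\Big)\le c_I\,\eps .$$
\end{Prop}

If $\min H=a$, then $\ka_I$ can be made arbitrarily close to $\ka$. So no series for $Y$ converges at a polynomial rate with exponent larger than $\ka+1/2$.

\begin{proof}[Proof of Proposition~\ref{PY}]
Let $t_*=\min I$ and $\varrho=|I|/N$. For $0\le l<N$ put $t_l=t_*+(l+\frac12)\varrho$ and $\de_l=H(t_l)-1/\al$. Define
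$$\mathcal Sf=\big(\varrho^{-\de_l}f(t_l)\big)_l\in\R^N,\qquad\Psi(s)=\big(\varrho^{-\de_l}K_{t_l,H(t_l)}(s)\big)_l .$$
Then $\mathcal SY=\int\Psi\,dZ$. For $0\le k<N$ consider
$$x_k=\int\Psi(t_*+\varrho y)\big(h(y-k)-h(y-k-1)\big)dy=\big(\Theta(l-k+\tfrac12,H(t_l))\big)_l .$$
The $k$-th coordinate of $x_k$ is $2^{-1-\de_k}/(1+\de_k)\ge1/5$. By (\ref{loc}), the rows and columns of the matrix $(x_0,\dots,x_{N-1})$ have $\ell^1$ norms at most some $A'\ge1$ independent of $N$. So its operator norm is at most $A'$.

Let $\Pi$ be the orthogonal projection onto $\mathcal SV$, and $\Pi^\perp=\mathrm{Id}-\Pi$. Then $\sum_k|\Pi x_k|_2^2\le A'^2n$. With $N=\lceil100A'^2\rceil n$, we get
$$\frac N{10}\le\frac N5-A'\sqrt{nN}\le\sum_k|\Pi^\perp x_k|_2\le\frac2\varrho\int_{t_*}^{t_*+2}|\Pi^\perp\Psi(s)|_2\,ds .$$
By H\"older's inequality, $(\int|\Pi^\perp\Psi|_2^\al)^{1/\al}\ge|I|/40$. On the other hand, for every $f\in V$,
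$$\Big|\int\Pi^\perp\Psi\,dZ\Big|_2\le|\mathcal S(Y-f)|_2\le\sqrt N\varrho^{-\ka_I}\sup_I|Y-f|.$$
Lemma~\ref{Lsb} completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T4}]
The lower bound (iii) is Proposition~\ref{PY} with $H\equiv a$ and $I=[0,1]$. It remains to show that the three orders are attained. For (i), this is Theorem~\ref{T3}.

For (ii), give priority $j$ to the original Haar terms of $L_j[Z]$, keep the priorities of the first term and of the packets, and list the terms as before. This is the expansion of $X$ in an enumeration of the normalized Haar basis. At most $c2^J$ terms have priority at most $J$. Once they have been used, the remainder is almost surely $\mathcal O(2^{-J\ka})$, by (\ref{CS}) and Lemmas \ref{Lqv} and \ref{Llow}.

For (iii), we use the theorem of Garnaev and Gluskin \cite{GG}. It implies that, for $0\le n\le M$, there is a subspace of $\R^M$ of dimension at most $n$ whose $\ell^\infty$ distance to every $x\in\R^M$ is at most $c\,e(M,n)|x|_2$. Given $J$, let $\mathcal V_m$, $m\ge1$, be such a subspace for $M=2^{J+m}$ and $n=\lfloor2^{J-\ka m}\rfloor$. Let $V\subset\ce$ be spanned by:
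\begin{itemize}
\item the deterministic functions occurring in $X_1^{J+1}$ and in the packets of priority at most $J$;
\item the functions $2^{-j\de}\langle W_j\vartheta_j,x\rangle$, where $j=J+m$, $x\in\mathcal V_m$ and $m\ge1$.
\end{itemize}
Then $\dim V\le c2^J$. By (\ref{CS}) and Lemma~\ref{Lqv}, $C_3=\sup_j|W_j\vep_j[Z]|_2$ is almost surely finite. Approximate $W_{J+m}\vep_{J+m}[Z]$ from $\mathcal V_m$. Lemmas \ref{Ll1} and \ref{Llow} then give
$$\mathrm{dist}(X,V)\le C_22^{-J(\ka+1/2)}+cC_3\sum_{m\ge1}m\,2^{-(J+m)\ka}\,2^{-(J-\ka m)/2}.$$
This is $\mathcal O(2^{-J(\ka+1/2)})$. For large $n$, take the largest $J$ with $c2^J\le n$, let the $f_i$ span $V$, and let the $\xi_i$ be the coefficients of a best approximation of $X$ from $V$.
\end{proof}

\end{document}
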